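\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=32mm, left=30mm, right=30mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\spbar}{\overline{\mathrm{span}}_\mu}
\newcommand{\sphat}{\widehat{\mathrm{span}}_\mu}

\begin{document}
\title[Bounded complexity and discrete spectrum]
{A short proof that bounded complexity, mean equicontinuity and discrete spectrum are equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Li, Thouvenot, Xu and Ye characterized the invariant measures with discrete spectrum in four ways: by bounded complexity for the mean metrics, by bounded complexity for the max-mean metrics, by mean equicontinuity, and by equicontinuity in the mean. We give a short proof of the whole equivalence, assuming neither ergodicity nor invertibility.

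The main implication, from bounded complexity to discrete spectrum, is reduced to one Cauchy--Schwarz estimate at a fixed time. The reverse direction comes from the maximal ergodic inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a continuous self-map of a compact metric space $(X,d)$, and let $\mu$ be a $T$-invariant Borel probability measure. We call $(X,T)$ a topological dynamical system (t.d.s.). The map need not be invertible and the measure need not be ergodic.

One way to gauge the complexity of $\mu$ is to count how many orbit segments of length $n$ are needed to approximate most of the others. Katok \cite{Katok} did this with the Bowen metrics. Ferenczi \cite{Fer} used the Hamming distance between names, and found that for ergodic systems the count stays bounded exactly when the spectrum is discrete. Here the approximation is measured by the mean and max-mean metrics
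\[
\bar d_n(x,y)=\frac1n\sum_{i=0}^{n-1}d(T^ix,T^iy),
\qquad
\hat d_n(x,y)=\max_{1\le k\le n}\bar d_k(x,y).
\]
The main theorem of Huang, Li, Thouvenot, Xu and Ye \cite[Section 4]{HLTXY} is that the following conditions, defined in Section 2, are equivalent:
\begin{enumerate}
\item $\mu$ has discrete spectrum;
\item $T$ is $\mu$-equicontinuous in the mean;
\item $T$ is $\mu$-mean equicontinuous;
\item $\mu$ has bounded complexity with respect to $\{\hat d_n\}$;
\item $\mu$ has bounded complexity with respect to $\{\bar d_n\}$.
\end{enumerate}
They assume that $T$ is invertible when (1) is involved. Earlier, Garc\'{\i}a-Ramos \cite{GR} had proved (1)$\Leftrightarrow$(3) for ergodic measures, and Huang, Wang and Ye \cite{HWY} had proved (1)$\Rightarrow$(5) and asked about the converse. Vershik, Zatitskiy and Petrov \cite{VZP} had already obtained (1)$\Leftrightarrow$(5) for automorphisms of non-atomic Lebesgue spaces, within their theory of admissible metrics.

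The difficult implication is (5)$\Rightarrow$(1). In \cite{HLTXY} it passes through (4), (2) and (3), and then uses the ergodic decomposition, the Kronecker factors of the components and a diagonal argument. Yu \cite{Yu} adapted this route to a single function. Yu, Zhang and Zhang \cite{YZZ}, building on \cite{VZP}, gave a more direct proof which also covers amenable groups. They make the approximating cells independent of $n$ by the pointwise ergodic theorem on $X\times X$ and the theorems of Egorov and Fubini. They then approximate by step functions and apply the pigeonhole principle twice. Recently Li, Yu and Zhong \cite{LYZ} developed another approach for amenable groups, through precompact families of partitions. These arguments prove that orbits of functions are precompact in $L^2(\mu)$, and the classical theory of almost periodic functions then supplies the eigenfunctions.

We argue from the other side, and show that a function $f$ orthogonal to all eigenfunctions must vanish. Let $\spbar(n,\ep)$ be the complexity function for $\bar d_n$, and let $w_n(f)$ be the average of $|\langle f\circ T^i,f\circ T^j\rangle|$ over $0\le i,j<n$. For every $1$-Lipschitz function $h\colon X\to[0,1]$ we have (see Lemma~\ref{lem:key})
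\[
\Bigl|\int fh\dd\mu\Bigr|\le \sqrt{2\ep}\,\|f\|_2+\sqrt{\spbar(n,\ep)\,w_n(f)}.
\]
This uses only the invariance of $\mu$ and the Cauchy--Schwarz inequality. It is classical that $w_n(f)\to0$, so (5) forces $f=0$. As the estimate concerns one value of $n$, covers belonging to different times are never compared. This implication therefore needs no pointwise ergodic theorem, no decomposition of $\mu$, no pigeonhole argument and no compactness in $L^2(\mu)$.

Two ideas are borrowed. Replacing each orbit segment by that of a nearby centre, and bounding what remains by averaged correlations, is how Huang, Wang and Ye prove M\"obius disjointness in \cite[Section 3]{HWY}. Our observation is that this device proves (5)$\Rightarrow$(1) when the M\"obius function is replaced by $f(T^ix)$. For (1)$\Rightarrow$(2) we approximate by eigenfunctions and use Lusin's theorem, as in \cite[Section 2]{YZZ}; compare also \cite[Proposition 4.1]{HWY}. In that step the maximal inequality lets us treat all $n$ at once, in place of the pointwise ergodic theorem, Egorov's theorem and a separate argument for small $n$.

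Section 2 contains the definitions and the classical tools. Section 3 proves the equivalence (see Theorem~\ref{thm:main}). The results of \cite{HLTXY} on the Bowen metrics and on topological complexity are separate from this equivalence, and are neither used nor reproved here.

\section{Preliminaries}

Fix a t.d.s.\ $(X,T)$ and an invariant measure $\mu$.

\subsection{Measure-theoretic complexity}
Write $B_\rho(x,\ep)$ for the open ball in a metric $\rho$. For $n\in\N$ and $0<\ep<1$, put
\[
\spbar(n,\ep)=\min\Bigl\{\#F\colon F\subset X,\
\mu\Bigl(\bigcup_{x\in F}B_{\bar d_n}(x,\ep)\Bigr)>1-\ep\Bigr\},
\]
and define $\sphat(n,\ep)$ in the same way with $\hat d_n$. Both numbers are finite because $X$ is compact. The measure $\mu$ has \emph{bounded complexity with respect to $\{\bar d_n\}$} if $\sup_n\spbar(n,\ep)<\infty$ for every $\ep$, and likewise for $\{\hat d_n\}$.

\subsection{$\mu$-equicontinuity in the mean and $\mu$-mean equicontinuity}
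A set $K\subset X$ is \emph{equicontinuous in the mean} if to each $\ep>0$ there corresponds $\delta>0$ such that
\[
x,y\in K,\ d(x,y)<\delta\quad\Longrightarrow\quad
\bar d_n(x,y)<\ep\ \text{ for all } n\in\N.
\]
Writing $\hat d_n$ for $\bar d_n$ gives the same condition. The set is \emph{mean equicontinuous} if this holds with the conclusion $\limsup_n\bar d_n(x,y)<\ep$ instead. The map $T$ is \emph{$\mu$-equicontinuous in the mean}, or \emph{$\mu$-mean equicontinuous}, if there are measurable sets of the corresponding kind with measure arbitrarily close to $1$.

\subsection{Classical theorems}
Besides basic measure theory we use three facts. The first two are in \cite[Chapter 1]{Kre} and the third is in \cite[Chapter I]{Katz}.
\begin{itemize}
\item \emph{Mean ergodic theorem.} If $V$ is a linear isometry of a Hilbert space, then $\frac1n\sum_{i=0}^{n-1}V^if$ converges in norm to the orthogonal projection of $f$ onto $\ker(V-I)$.
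\item \emph{Maximal inequality.} If $0\le r\in L^1(\mu)$ and $r^*=\sup_n\frac1n\sum_{i=0}^{n-1}r\circ T^i$, then $\mu(r^*>t)\le t^{-1}\int r\dd\mu$ for all $t>0$.
\item \emph{Herglotz's theorem.} If the matrices $(c_{i-j})_{0\le i,j<n}$ are positive semidefinite for all $n$, then there is a finite positive measure $\sigma$ on the unit circle with $c_k=\int\lambda^k\dd\sigma(\lambda)$ for all $k\in\mathbb{Z}$.
\end{itemize}

\subsection{Discrete spectrum}
The operator $Uf=f\circ T$ is an isometry of the complex space $L^2(\mu)$. An \emph{eigenfunction} is a non-zero $\phi\in L^2(\mu)$ with $U\phi=\lambda\phi$ for some $\lambda$, necessarily of modulus one. The measure $\mu$ has \emph{discrete spectrum} if the eigenfunctions span a dense subspace. For $f\in L^2(\mu)$, put
\[
w_n(f)=\frac1{n^2}\sum_{i,j=0}^{n-1}|\langle U^if,U^jf\rangle|.
\]
The next fact goes back to Wiener and to Koopman and von Neumann \cite{KvN}. We include a proof, which does not require $T$ to be invertible.

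\begin{lem}\label{lem:wiener}
If $f\in L^2(\mu)$ is orthogonal to every eigenfunction, then $w_n(f)\to0$.
\end{lem}

\begin{proof}
The Gram matrix entry $\langle U^if,U^jf\rangle$ depends only on $i-j$, so by Herglotz's theorem it equals $\int\lambda^{i-j}\dd\sigma(\lambda)$ for a finite measure $\sigma$. Hence
\[
w_n(f)^2\le\frac1{n^2}\sum_{i,j=0}^{n-1}|\langle U^if,U^jf\rangle|^2
=\int\Bigl\|\frac1n\sum_{i=0}^{n-1}\lambda^{-i}U^if\Bigr\|_2^2\dd\sigma(\lambda),
\]
as one sees by expanding the squared norm. The integrand is at most $\|f\|_2^2$. It tends to $0$ for each $\lambda$ by the mean ergodic theorem for $\lambda^{-1}U$, since $f\perp\ker(U-\lambda I)$. Dominated convergence finishes the proof.
\end{proof}

\section{Invariant measures with bounded complexity}

We first go from discrete spectrum to bounded complexity for the larger metrics $\hat d_n$, and then return to discrete spectrum from the smaller metrics $\bar d_n$.

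\subsection{Complexity with respect to $\{\hat d_n\}$}
For an eigenfunction $\phi$, the quantity $|\phi(x)-\phi(y)|$ does not change along orbits. So we bound $d$ by a finite sum of such quantities, up to an error with small integral.

\begin{prop}\label{prop:equi}
If $\mu$ has discrete spectrum, then $T$ is $\mu$-equicontinuous in the mean.
\end{prop}

\begin{proof}
Fix $0<\ep<1$ and put $\eta=\ep^2/2$. Take an $\eta$-dense set $\{a_1,\dots,a_m\}$ in $X$ and let $h_k=d(\cdot,a_k)$. For each $k$ we have $d(u,v)\le 2h_k(u)+|h_k(u)-h_k(v)|$. Choosing $a_k$ nearest to $u$ gives
\[
d(u,v)\le2\eta+\sum_{k=1}^m|h_k(u)-h_k(v)|\qquad(u,v\in X).
\]
Choose functions $g_k$, each a finite sum of Borel eigenfunctions, with $\sum_k\|h_k-g_k\|_1<\eta$. List all their summands, with repetitions, as $\phi_1,\dots,\phi_p$, and let $\lambda_1,\dots,\lambda_p$ be the eigenvalues. The function $r=\eta+\sum_k|h_k-g_k|$ satisfies $\int r\dd\mu<\ep^2$ and
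\[
d(u,v)\le r(u)+r(v)+\sum_{l=1}^p|\phi_l(u)-\phi_l(v)|\qquad(u,v\in X).
\]
On a Borel set $X_0$ of full measure, $\phi_l(T^ix)=\lambda_l^i\phi_l(x)$ for all $l$ and all $i\ge0$. Taking $(u,v)=(T^ix,T^iy)$ and averaging over $0\le i<n$, we get
\begin{equation}\label{eq:dom}
\bar d_n(x,y)\le r^*(x)+r^*(y)+\sum_{l=1}^p|\phi_l(x)-\phi_l(y)|
\qquad(x,y\in X_0,\ n\in\N).
\end{equation}

The maximal inequality gives $\mu(r^*>\ep)<\ep$. By Lusin's theorem there is a compact set $K_\ep\subset X_0\cap\{r^*\le\ep\}$, with $\mu(K_\ep)>1-\ep$, on which every $\phi_l$ is continuous, hence uniformly continuous. By \eqref{eq:dom} there is $\delta>0$ such that $\bar d_n(x,y)<3\ep$ for all $n$ and all $x,y\in K_\ep$ with $d(x,y)<\delta$. So for each $0<\tau<1$ the set $\bigcap_{j\ge1}K_{\tau2^{-j}}$ is equicontinuous in the mean, and its measure exceeds $1-\tau$.
\end{proof}

\begin{prop}\label{prop:bounded}
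If $T$ is $\mu$-equicontinuous in the mean, then $\mu$ has bounded complexity with respect to $\{\hat d_n\}$. If $T$ is $\mu$-mean equicontinuous, then $\mu$ has bounded complexity with respect to $\{\bar d_n\}$.
\end{prop}

\begin{proof}
Given $\ep$, take a set $K$ of the relevant kind with $\mu(K)>1-\ep$, and let $\delta$ correspond to $\ep$. As $K$ is totally bounded, it is covered by the balls $B_d(x,\delta)$ with $x$ in a finite set $F\subset K$.

In the first case the balls $B_{\hat d_n}(x,\ep)$, $x\in F$, cover $K$, so $\sphat(n,\ep)\le\#F$ for all $n$. In the second case each point of $K$ lies in $V_n=\bigcup_{x\in F}B_{\bar d_n}(x,\ep)$ for all large $n$. By Fatou's lemma $\liminf_n\mu(V_n)\ge\mu(K)>1-\ep$. Thus $\spbar(n,\ep)\le\#F$ for all but finitely many $n$, which suffices.
\end{proof}

\subsection{Complexity with respect to $\{\bar d_n\}$}
The following estimate holds for every invariant measure.

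\begin{lem}\label{lem:key}
Let $f\in L^2(\mu)$ and let $h\colon X\to[0,1]$ be $1$-Lipschitz. For all $n\in\N$ and $0<\ep<1$,
\begin{equation}\label{eq:key}
\Bigl|\int fh\dd\mu\Bigr|\le \sqrt{2\ep}\,\|f\|_2+\sqrt{\spbar(n,\ep)\,w_n(f)}.
\end{equation}
\end{lem}

\begin{proof}
Let $F$ attain the minimum in the definition of $\spbar(n,\ep)$. Let $\pi\colon X\to F$ send each point to a $\bar d_n$-nearest point of $F$, with ties broken by a fixed ordering of $F$. Then $\pi$ is Borel, and $\bar d_n(x,\pi x)<\ep$ outside a set of measure less than $\ep$. For $y\in F$, put
\[
f_y=\frac1n\sum_{i=0}^{n-1}h(T^iy)\,U^if.
\]
By invariance, $\int fh\dd\mu=\int f(T^ix)h(T^ix)\dd\mu(x)$ for every $i$. Therefore
\[
\int fh\dd\mu
=\int\frac1n\sum_{i=0}^{n-1}f(T^ix)\bigl(h(T^ix)-h(T^i\pi x)\bigr)\dd\mu(x)
+\sum_{y\in F}\int_{\pi^{-1}(y)}f_y\dd\mu.
\]
We have $|h(u)-h(v)|^2\le\min\{1,d(u,v)\}$. So by the Cauchy--Schwarz inequality in the pair $(i,x)$, the first term has modulus at most
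\[
\|f\|_2\Bigl(\int\min\{1,\bar d_n(x,\pi x)\}\dd\mu(x)\Bigr)^{1/2}
\le\sqrt{2\ep}\,\|f\|_2.
\]
Expanding the square gives $\|f_y\|_2^2\le w_n(f)$. So the second term has modulus at most
\[
\sum_{y\in F}\sqrt{\mu(\pi^{-1}(y))\,w_n(f)}\le\sqrt{\#F\cdot w_n(f)}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:discrete}
If $\mu$ has bounded complexity with respect to $\{\bar d_n\}$, or more generally if $\liminf_n\spbar(n,\ep)<\infty$ for every $\ep$, then $\mu$ has discrete spectrum.
\end{prop}

\begin{proof}
Let $f$ be orthogonal to every eigenfunction, so that $w_n(f)\to0$ by Lemma~\ref{lem:wiener}. In \eqref{eq:key} take the lower limit as $n\to\infty$, and then let $\ep\to0$. This gives $\int fh\dd\mu=0$ for every $1$-Lipschitz $h\colon X\to[0,1]$. These $h$ span the Lipschitz functions, which are dense in $C(X)$ and hence in $L^2(\mu)$. Thus $f=0$.
\end{proof}

Together, the three propositions give the full equivalence.

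\begin{thm}\label{thm:main}
For every t.d.s.\ $(X,T)$ and every invariant measure $\mu$, these conditions are equivalent:
\begin{enumerate}
\item $\mu$ has discrete spectrum;
\item $T$ is $\mu$-equicontinuous in the mean;
\item $T$ is $\mu$-mean equicontinuous;
\item $\mu$ has bounded complexity with respect to $\{\hat d_n\}$;
\item $\mu$ has bounded complexity with respect to $\{\bar d_n\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{prop:equi} is (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) is immediate from the definitions, and (4)$\Rightarrow$(5) holds because $\bar d_n\le\hat d_n$. Proposition~\ref{prop:bounded} gives (2)$\Rightarrow$(4) and (3)$\Rightarrow$(5). Proposition~\ref{prop:discrete} gives (5)$\Rightarrow$(1).
\end{proof}

\begin{rem}
The same estimate turns decay of correlations into growth of complexity. Given $f\ne0$, choose $h$ as in Lemma~\ref{lem:key} with $a=|\int fh\dd\mu|>0$. Then \eqref{eq:key} gives
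\[
\spbar(n,\ep)\ge\frac{a^2}{4\,w_n(f)}
\qquad\text{for all } n\in\N \text{ and } 0<\ep\le\frac{a^2}{8\|f\|_2^2}.
\]
For example, if $\sum_{k\ge0}|\langle U^kf,f\rangle|<\infty$ for some $f\ne0$, then $w_n(f)=O(1/n)$, and the complexity grows at least linearly for all small $\ep$.
\end{rem}

\end{document}
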